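\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vth}{\vartheta}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\par\medskip\textbf{#1.}}
\newcommand{\pf}{\par\smallskip\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{On the Persistence of Gram's Law for the Riemann Zeta Function}

{\small
\textbf{Abstract}. We estimate, without any unproved hypothesis, how long Gram's law and its weaker forms can hold without interruption. Gram's law fails on every segment of length $(2/\pi+\vep)\ln\ln\ln T$ at a large height $T$. Every segment of length $(2/\pi+\vep)\ln\ln T$ contains a Gram interval free of critical zeros, an exception to Rosser's rule, and a point where $\zeta(\frac12+it)$ has any prescribed argument. Further, each of these rules holds throughout $k$ consecutive Gram intervals with frequency $O(e^{-c\sqrt k})$, and the zeros are distributed among $k$ consecutive Gram intervals in at least $e^{c\sqrt k}$ different ways.\par}

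\head{Introduction}

This paper is concerned with the following question: for how long can the zeros of $\zeta(s)$ keep the regular pattern noticed by Gram? We begin with the terminology.

Put $\vth(t)=\IIm\ln\Gamma(\frac14+\frac{it}2)-\frac t2\ln\pi$. Let $N(t)$ count the zeros $\varrho=\beta+i\gamma$ of $\zeta(s)$ with $0<\gamma\le t$, and let $N_0(t)$ count those among them which are \emph{critical}, that is, have $\beta=\frac12$. Zeros and ordinates are always counted with multiplicity. We have
\[
N(t)=\frac{\vth(t)}{\pi}+1+S(t),\qquad S(t)=O(\ln t),
\]
where $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ is taken continuous from the right.

\st{Definition 1} The \emph{Gram point} $t_n>7$ is given by $\vth(t_n)=\pi(n-1)$, and $G_n=(t_{n-1},t_n]$ is the $n$th \emph{Gram interval}. If the $n$th positive ordinate $\gamma_n$ lies in $G_m$, we write $\Delta_n=m-n$.

\st{Definition 2} The interval $G_n$ obeys \emph{Gram's law} if it contains exactly one ordinate. It obeys the \emph{weak law} if it contains the ordinate of at least one critical zero.

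\medskip
Non-critical zeros come in pairs with a common ordinate, so Gram's law implies the weak law. So do the other usual versions, which ask for exactly one critical zero or for an odd number of them.

\st{Definition 3} The point $t_n$ is \emph{good} if the real number $\zeta(\frac12+it_n)$ is positive. If $t_n$ and $t_{n+r}$ are consecutive good points, then $(t_n,t_{n+r}]$ is a \emph{Gram block of length} $r$. It obeys \emph{Rosser's rule} if it contains at least $r$ critical zeros.

\medskip
Titchmarsh \cite{T35} and Lehman \cite{Le} showed that Gram's law and Rosser's rule, respectively, have infinitely many exceptions. The exceptions in fact form a positive proportion; see Selberg \cite{S46a}, Fujii \cite{Fu} and Trudgian \cite{Tr}. Large negative values of $\zeta(\frac12+it)$ were found in \cite{KKS}. Korolev \cite{K1} proved Selberg's formulae for the moments of $\Delta_n$ in the range $N<n\le N+N^{27/82+\vep}$, and showed in \cite{K2} that a positive proportion of the $G_n$ in this range are empty. These unconditional theorems rest on mean values or on zero density estimates, and they need segments whose length is a power of the height.

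Much shorter segments have been treated under the Riemann hypothesis. Korolev proved that both $S(t)$ and $-S(t)$ then reach the order $\sqrt{\ln H/\ln\ln H}$ on $[T-H,T+H]$ when $H>(\ln T)(\ln\ln T)^{-3/2}$. Boyarinov obtained the order $\sqrt{\ln H}/\ln\ln H$ for $H\ge\sqrt{\ln\ln T}$. Both results are described in \cite{K3}, where it is also shown, still under the Riemann hypothesis, that such a segment contains empty Gram intervals as soon as $H\ge\pi^{-1}\ln\ln\ln T+c_0$. That paper is the closest to the present one.

Our aim is to reach segments of this kind unconditionally, and to estimate the frequency of shorter regular stretches. All the rules above are handled through one quantity.

\st{Definition 4} The \emph{deficiency} of a segment $I\subset[10,+\infty)$ is
\[
d(I)=\sup_{a,b\in I,\ a\le b}\Bigl(\frac{\vth(b)-\vth(a)}{\pi}-\bigl(N_0(b)-N_0(a)\bigr)\Bigr).
\]

The paper has four parts. In \S 1 we obtain the order $\sqrt{\ln H/\ln\ln H}$ for $\pm S(t)$ in the whole range $H\ge(\pi^{-1}+\vep)\ln\ln\ln T$, assuming only that the zeros \emph{on the segment itself} are critical (Theorem 1). Gram's law supplies this assumption, and therefore fails on every such segment (Theorem 2). The proof combines the doubly exponential kernel of \cite{K3} with Soundararajan's resonance method \cite{So}; for earlier use of resonance with $S(t)$, see \cite{BS}.

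The weak law and Rosser's rule do not exclude non-critical zeros, and \S 2 deals with this difficulty. We prove that every segment with $H\ge(\pi^{-1}+\vep)\ln\ln T$ has deficiency $\gg\sqrt{\ln H/\ln\ln H}$ (Theorem 3). Here we use test functions whose real part is positive in a strip. This device comes from the discriminant bounds of Odlyzko and Poitou \cite{Po}, and B\"uthe \cite{Bu} used it to certify that a list of zeros is complete.

In \S 3 we show that $k$ consecutive Gram intervals have bounded deficiency with frequency $O(e^{-c\sqrt k})$, uniformly in $k$ (Theorem 4). The Gaussian law for $S(t_{n+k})-S(t_n)$ (see \cite{Fu}, \cite{K2}) shows only that this frequency tends to zero. In \S 4 the same method gives at least $e^{c\sqrt k}$ different arrangements of the zeros in $k$ Gram intervals (Theorem 5).

These results fall short of the expected truth. The random matrix model suggests segments of bounded length in Theorem 2, and $k$ in place of $\sqrt k$ in Theorems 4 and 5. The final remark explains why the exponent $\frac12$ is a natural limit for the method. We prove nothing about how often Gram's law does hold.

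\textsc{Notations.} We write $\hat f(u)=\int_{-\infty}^{+\infty}f(x)e^{-iux}dx$, $z=x+iy$ and $z_\varrho=\gamma-i(\beta-\frac12)$. The letter $p$ denotes a prime. In \S\S 1--2 the number $\vep>0$ is fixed, $T\ge T_0(\vep)$, and implied constants may depend on $\vep$. We choose $\lambda,\delta,\alpha$, depending only on $\vep$, so that
\begin{equation}\label{par}
0<\lambda<\pi,\quad 0<\delta<1,\quad \lambda(1-\delta)\Bigl(\frac1\pi+\vep\Bigr)>1,\quad \frac12<\alpha<\min\Bigl(1,\frac{\pi}{2\lambda}\Bigr).
\end{equation}
The bounds $N(t+1)-N(t)\ll\ln(t+2)$ and $\vth'(t)\ll\ln(|t|+2)$ are used without comment.

\head{\S 1. Gram's Law on Very Short Segments}

We need two classical identities.

\st{Lemma 1} \emph{Let $f$ be analytic in a strip $|y|\le\alpha$ with $\alpha>\frac12$, real on the real axis, and $O((1+|z|)^{-2})$ in the strip. Then}
\begin{equation}\label{GW}
\sum_\varrho\RRe f(z_\varrho)-\frac1\pi\int_{-\infty}^{+\infty}f(u)\vth'(u)\,du
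=2\RRe f\Bigl(\frac i2\Bigr)-\frac1\pi\RRe\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\hat f(\ln n),
\end{equation}
\begin{multline}\label{Sel}
\int_{-\infty}^{+\infty}f(u)\ln\zeta(\tfrac12+iu)\,du=\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\,\ln n}\hat f(\ln n)\\
+2\pi\sum_{\beta>1/2}\int_0^{\beta-1/2}f(\gamma-iv)\,dv-2\pi\int_0^{1/2}f(-iv)\,dv .
\end{multline}

The first is the Guinand--Weil formula \cite[Lemma 1]{GG}. The second is due to Selberg; see \cite[Lemma 4]{K3}. Both are unconditional, and $\gamma$ takes both signs.

\st{Theorem 1} \emph{Let $(\pi^{-1}+\vep)\ln\ln\ln T\le H\le T/2$, and suppose that all zeros with $|\gamma-T|\le H$ are critical. Then, for either sign,}
\[
\sup_{|t-T|\le H}\bigl(\pm S(t)\bigr)>\frac1{60}\sqrt{\frac{\ln H}{\ln\ln H}} .
\]

\pf Let $K(z)=K_0\exp(-\cosh\lambda z)$, where $K_0$ is chosen so that $\hat K(0)=1$. Since $\lambda\alpha<\pi/2$, we have $K(z)\ll\exp(-ce^{\lambda|x|})$ for $|y|\le\alpha$, with some $c>0$. Moving the line of integration gives $\hat K(u)\ll e^{-\alpha|u|}$. Put $h=\delta H$ and
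\[
g(z)=\frac1{2h}\int_{-h}^{h}K(z-T-v)\,dv .
\]
Then $g>0$ on the real axis, $\hat g(0)=1$, and $\hat g(u)\ll(h|u|)^{-1}e^{-\alpha|u|}$.

Next let $A=H^{1/4}$, $q=\ln A$ and $\mu=\sqrt{q/(8\ln q)}$. For squarefree $a$ composed of $\omega(a)$ primes from $(q,q^2]$, put $r(a)=\mu^{\omega(a)}a^{-1/2}$. For all other $a$ put $r(a)=0$. Define
\[
P(z)=\sum_{a\le A}(\pm i)^{\omega(a)}r(a)a^{iz},\qquad
\Sigma=\sum_{a\le A}r^2(a),\qquad
f(z)=\frac1\Sigma\,P(z)\overline{P(\bar z)}\,g(z).
\]
The function $f$ satisfies the conditions of Lemma 1 and is non-negative on the real axis. For $n\ge1$,
\[
\hat f(\ln n)=\frac1\Sigma\sum_{a,b\le A}(\pm i)^{\omega(a)-\omega(b)}r(a)r(b)\,\hat g\Bigl(\ln\frac{nb}a\Bigr).
\]
If $nb\ne a$, then $|\ln(nb/a)|\ge1/(2A)$, so the value of $\hat g$ is $O(A^2h^{-1}n^{-\alpha})$. Also $(\sum_{a\le A}r(a))^2\le A\Sigma$. Hence these terms contribute $O(H^{-1/4}n^{-\alpha})$. As $\alpha>\frac12$, we get $\hat f(0)=1+o(1)$ and
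\begin{equation}\label{diag}
\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\,\ln n}\hat f(\ln n)=\pm iV+o(1),\qquad
V=\frac\mu\Sigma\sum_{q<p\le q^2}\frac1p\sum_{b\le A/p,\ p\nmid b}r^2(b).
\end{equation}

To bound $V$ from below, choose an integer $b\ge1$ at random with probability proportional to $r^2(b)$. A prime $p\in(q,q^2]$ divides $b$ with probability at most $\mu^2/p=o(1)$. So the mean of $\ln b$ is at most
\[
\mu^2\sum_{q<p\le q^2}\frac{\ln p}p=\Bigl(\frac18+o(1)\Bigr)\ln A .
\]
By Markov's inequality, for each such $p$ the conditions $b\le\sqrt A$, $p\nmid b$ hold with probability at least $\frac12$. Since $\sqrt A\le A/p$, the inner sum in \eqref{diag} is at least $\Sigma/2$. Thus $V\ge(\frac12\ln2+o(1))\mu$.

Finally, let $|x-T|\ge H$ and $|y|\le\alpha$. Then
\[
f(z)\ll A^2\exp\bigl(-ce^{\lambda(1-\delta)|x-T|}\bigr)\ll\frac{e^{-|x-T|}}{\ln T},
\]
because $e^{\lambda(1-\delta)H}/\ln\ln T\to+\infty$ by \eqref{par}. All zeros in \eqref{Sel} have $|\gamma-T|>H$, so the second line of \eqref{Sel} is $O(1)$. So is the integral of $fS$ over $|u-T|>H$. Taking imaginary parts in \eqref{Sel}, we find
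\[
\pm\int_{T-H}^{T+H}f(u)S(u)\,du=\frac V\pi+O(1)\ge\Bigl(\frac{\ln2}{2\pi}+o(1)\Bigr)\mu .
\]
As $f\ge0$ and $\hat f(0)=1+o(1)$, the supremum exceeds $\mu/10$. It remains to note that $\mu^2\ge\ln H/(32\ln\ln H)$. \fin

\st{Theorem 2} \emph{Let $H=(\pi^{-1}+\vep)\ln\ln\ln T$. Then the segment $[T-H,T+H]$ contains a Gram interval that violates Gram's law, and a Gram interval $G_n$ with $\Delta_n\ne0$.}

\pf If $\Delta_{n-1}=\Delta_n=\Delta_{n+1}=0$, then $G_n$ obeys Gram's law. So if either assertion is false, every Gram interval meeting $[T-H+1,T+H-1]$ contains exactly one ordinate. All zeros on this segment are then critical. Moreover, $S(t_n)$ is constant there, so the oscillation of $S(t)$ is at most $2$. This contradicts Theorem 1 with $\vep/2$ in place of $\vep$. \fin

In terms of the index, a run of successes of Gram's law that starts at $G_N$ has length at most $(\pi^{-2}+o(1))\ln N\,\ln\ln\ln N$.

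\head{\S 2. The Deficiency of Critical Zeros and Rosser's Rule}

We first check that the weaker rules force a small deficiency.

\st{Lemma 2} \emph{We have $d(I)\le4$ in each of the following cases:}

(a) \emph{every Gram interval contained in $I$ obeys the weak law;}

(b) \emph{for some real $\varphi$, the function $\zeta(\frac12+it)$ takes no value $re^{i\varphi}$ with $r>0$ on $I$;}

(c) \emph{every Gram block contained in $I$ obeys Rosser's rule.}

\pf Let $a<b$ lie in $I$, and put $\kappa=(\vth(b)-\vth(a))/\pi$. The interval $(a,b)$ contains at least $\kappa-2$ whole Gram intervals, which settles (a).

For (b), define $\tau_j$ by $\vth(\tau_j)=\pi j-\varphi$, and let $Z(t)=e^{i\vth(t)}\zeta(\frac12+it)$ be Hardy's real function. Then $\zeta(\frac12+i\tau_j)=(-1)^jZ(\tau_j)e^{i\varphi}$. Hence $(-1)^jZ(\tau_j)\le0$ at the points $\tau_j\in(a,b)$, of which there are at least $\kappa-1$. For $\eta>0$ the function $Z(t)-\eta\cos(\vth(t)+\varphi)$ strictly alternates in sign at these points. Letting $\eta\to0$ and applying Hurwitz's theorem, we see that $Z$ has at least $\kappa-2$ zeros in $(a,b)$.

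In case (c), the same argument with $\varphi=0$ shows that an open interval without good points lacks at most two critical zeros. If $(a,b]$ contains good points, cut it at the first and the last of them. The middle part is a union of Gram blocks and lacks no zeros. Each outer part lacks at most two. \fin

\st{Lemma 3} \emph{Let $f\ge0$ be continuously differentiable on the real axis and tend to zero at infinity. Then, for $I=[a,b]$,}
\[
\sum_{\beta=1/2,\ a<\gamma\le b}f(\gamma)-\frac1\pi\int_a^bf(u)\vth'(u)\,du\ge-d(I)\int_{-\infty}^{+\infty}|f'(u)|\,du .
\]

\pf Put $S_0=N_0-\vth/\pi$, $U(t)=\sup_{a\le u\le t}S_0(u)$ and $V=U-S_0$. Then $U$ is non-decreasing, $V(a)=0$ and $0\le V\le d(I)$. The left side equals
\[
\int_{(a,b]}f\,dU-f(b)V(b)+\int_a^bf'(u)V(u)\,du .
\]
The first term is non-negative, and $f(b)\le\int_b^{+\infty}|f'(u)|\,du$. \fin

The next lemma says that a segment with enough critical zeros has almost no room for others.

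\st{Lemma 4} \emph{Let $(\pi^{-1}+\vep)\ln\ln T\le H\le T/2$ and $I=[T-H,T+H]$. Then the number of non-critical zeros with $|\gamma-T|\le\delta H$ is $O(d(I)+1)$.}

\pf For $|y|\le\alpha$ we have $\cos\lambda y\,\cosh\lambda x\le|\cosh\lambda z|\le\cosh\lambda x$. Therefore
\begin{equation}\label{sech}
\frac{\cos\lambda y}{\cosh\lambda x}\le\RRe\frac1{\cosh\lambda z}\le\frac1{|\cosh\lambda z|}\le\frac1{\cos\lambda y\,\cosh\lambda x}.
\end{equation}
Put $h=\delta H$ and apply \eqref{GW} to
\[
f(z)=\int_{-h}^{h}\frac{dv}{\cosh\lambda(z-T-v)} .
\]
By \eqref{sech}, $\RRe f>0$ in the strip, $\RRe f\gg1$ for $|x-T|\le h$, and $f(z)\ll e^{-\lambda(|x-T|-h)}$. Also $\int|f'(u)|\,du\ll1$ and $\hat f(u)\ll|u|^{-1}e^{-\alpha|u|}$. Hence the right side of \eqref{GW} is $O(1)$.

On the left side, the ranges $|\gamma-T|\ge H$ and $|u-T|\ge H$ contribute
$O(e^{-\lambda(1-\delta)H}\ln T)=O(1)$, by \eqref{par}. By Lemma 3, the critical zeros in $I$ together with the integral over $I$ contribute at least $-O(d(I))$. Thus
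\[
\sum_{\beta\ne1/2,\ |\gamma-T|<H}\RRe f(z_\varrho)\ll d(I)+1 .
\]
Every term here is positive, and those with $|\gamma-T|\le h$ are $\gg1$. \fin

\st{Theorem 3} \emph{If $(\pi^{-1}+\vep)\ln\ln T\le H\le T/2$, then}
\[
d\bigl([T-H,T+H]\bigr)\ge\frac1{40}\sqrt{\frac{\ln H}{\ln\ln H}} .
\]

\pf We may assume that the deficiency is at most $\sqrt{\ln H}$. By Lemma 4, the segment $|t-T|\le\delta H$ then contains $O(\sqrt{\ln H})$ ordinates of non-critical zeros. So it contains a segment of length $4H_1$, where $H_1=H/\ln H$, on which all zeros are critical.

Since $H_1/\ln\ln\ln T\to+\infty$, Theorem 1 applies to both halves of this segment. It gives a point $a$ in the left half and a point $b$ in the right half with
\[
S(a)-S(b)>\frac1{30}\sqrt{\frac{\ln H_1}{\ln\ln H_1}}\ge\frac1{40}\sqrt{\frac{\ln H}{\ln\ln H}} .
\]
All zeros between $a$ and $b$ are critical. Hence $S(a)-S(b)$ is the expression in Definition 4. \fin

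Combining this with Lemma 2, we obtain the following statement.

\st{Corollary} \emph{Let $H=(\pi^{-1}+\vep)\ln\ln T$. Then the segment $[T-H,T+H]$ contains}

(a) \emph{a Gram interval without critical zeros;}

(b) \emph{for each real $\varphi$, a point $t$ such that $e^{-i\varphi}\zeta(\frac12+it)>0$;}

(c) \emph{a Gram block that violates Rosser's rule.}

\medskip
Taking $\varphi=0$ and $\varphi=\pi$, we see that $\zeta(\frac12+it_n)$ takes both signs on each such segment. In particular, a Gram block that starts at $t_N$ has length at most $(\pi^{-2}+o(1))\ln N\,\ln\ln N$.

\head{\S 3. The Frequency of Long Runs}

We attach to $k$ consecutive Gram intervals about $\sqrt k$ smoothed counts of zeros. A small deficiency confines the vector of these counts to a set of small volume, while its expression through primes shows that it is widely spread.

In \S\S 3--4, $R$ is a large fixed integer, and implied constants do not depend on $R$ unless this is indicated. We put $L=\ln T$ and suppose that $k_0(R)\le k\le L^{5/4}$, so that $T$ is large too. Let
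\[
\ell=\frac L{\sqrt k},\qquad X=e^{\ell},\qquad m=\Bigl[\frac{\sqrt k}{8R}\Bigr].
\]
The symbols $\mathsf M$ and $\mathsf P$ denote the mean value and the normalized Lebesgue measure on $T\le t\le2T$. For vectors, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_1$ is the sum of the moduli of the coordinates.

Fix a Schwartz function $\psi_0\ge0$ with $\hat\psi_0(0)=1$ and with $\hat\psi_0$ supported in $[-1,1]$. Let $\psi$ be its convolution with $(\pi\cosh x)^{-1}$. Then $\hat\psi(v)=\hat\psi_0(v)/\cosh(\pi v/2)$ is smooth and supported in $[-1,1]$. Hence $\psi$ is entire, and $\psi^{(r)}(z)\ll e^{|y|}(1+|x|)^{-5}$ for $r\le2$. As in \eqref{sech}, $\RRe\psi(z)>0$ for $|y|\le1$. For $1\le j\le m$ put
\[
F_j(z)=\int_{2jR}^{(2j+1)R}\psi(z-u)\,du,\qquad f_{j,t}(z)=F_j(\ell(z-t)).
\]
The ranges of integration are disjoint and lie in $[0,\frac38\sqrt k]$. Therefore
\begin{equation}\label{F}
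\RRe F_j(z)>0\quad(|y|\le1),\qquad \int_{-\infty}^{+\infty}|F_j'(x)|\,dx\le2,\qquad \sum_{j=1}^m|F_j^{(r)}(z)|\ll e^{|y|}\Phi(x)
\end{equation}
for $r\le2$, where $\Phi(x)=1$ if $|x|<\sqrt k$ and $\Phi(x)=x^{-4}$ otherwise. Define $Y=(Y_1,\ldots,Y_m)$ by
\[
Y_j(t)=-\frac1{\pi\ell}\RRe\sum_{n\le X}\frac{\Lambda(n)}{n^{1/2+it}}\hat F_j\Bigl(\frac{\ln n}\ell\Bigr).
\]
By \eqref{GW} and \eqref{F}, for $T\le t\le2T$,
\begin{equation}\label{Y}
Y_j(t)=\sum_\varrho\RRe f_{j,t}(z_\varrho)-\frac1\pi\int_{-\infty}^{+\infty}f_{j,t}(u)\vth'(u)\,du+O(T^{-1}).
\end{equation}
Let $J_t=[t-k/L,\,t+k/L]$. Outside this segment $|\ell(u-t)|>\sqrt k$, so
\begin{equation}\label{tail}
\sum_{j=1}^m\int_{u\notin J_t}f_{j,t}(u)|\vth'(u)|\,du\ll L\ell^{-1}k^{-3/2}\ll1 .
\end{equation}

\st{Lemma 5} \emph{For $\xi\in[-1,1]^m$, write $\sum_j\xi_jY_j(t)=\RRe\sum_{n\le X}a_nn^{-it}$ and $b_p=\sum_{r\ge1}|a_{p^r}|$. Then $\sum|a_n|\le X$, we have $b_p\le1$ for $p>X^{1/R}$, and}
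\[
\sum_{p>X^{1/R}}|a_p|^2\ge c_1|\xi|^2\ln R,\qquad \sum_pb_p^2\le C_1|\xi|^2\ln R,
\]
\emph{where $c_1>0$ and $C_1\ge1$ are absolute constants.}

\pf Put
\[
\Xi(v)=\sum_{j=1}^m\xi_je^{-2ijRv},\qquad W(v)=\frac{4\sin^2(Rv/2)}{v^2}\,|\hat\psi(v)|^2\,|\Xi(v)|^2 .
\]
Then $|a_n|^2=\Lambda^2(n)W(\ell^{-1}\ln n)/(\pi^2\ell^2n)$ and $W\le R^2m|\xi|^2\le k$. In particular $|a_n|\le\sqrt{k/n}$. Since $\ell\ge L^{3/8}$, the first two assertions follow. Also
\[
\sum_p(b_p-|a_p|)^2\ll R^2m|\xi|^2\ell^{-2}.
\]
The Parseval and Cauchy inequalities give $\int_0^1|W'(v)|\,dv\ll_Rm|\xi|^2$. By the prime number theorem, $\sum_{p\le u}p^{-1}\ln^2p=\frac12\ln^2u+O(1)$. So partial summation yields, for $0\le\eta\le1$,
\[
\sum_{p>X^\eta}|a_p|^2=\frac1{\pi^2}\int_\eta^1vW(v)\,dv+O_R\bigl(m|\xi|^2\ell^{-2}\bigr).
\]
These errors are negligible, because $m\ell^{-2}\le L^{-1/8}$.

The function $\Xi$ has period $\pi/R$, and a shift by $\pi/R$ turns $\sin^2(Rv/2)$ into $\cos^2(Rv/2)$. Hence, for every integer $s\ge0$,
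\[
\int_{2\pi s/R}^{2\pi(s+1)/R}\sin^2(Rv/2)\,|\Xi(v)|^2dv=\frac\pi R|\xi|^2 .
\]
Thus the $s$th of these segments contributes $O(|\xi|^2/(s+1))$ to $\int vW(v)\,dv$; for $s=0$ use $4v^{-1}\sin^2(Rv/2)\le2R$. Since $|\hat\psi|\ge\frac12$ on a fixed neighbourhood of the origin, the contribution is $\gg|\xi|^2/s$ for $1\le s\le cR$, with an absolute $c>0$. Summation over $s$ gives both inequalities. \fin

\st{Lemma 6} \emph{Let $B\ge1$ and $R\ge R_0(B)$. Then, for every $\mathbf y\in\mathbb R^m$,}
\begin{equation}\label{ball}
\mathsf P\{\|Y-\mathbf y\|_1\le Bm\}\le e^{-m}.
\end{equation}
\emph{Moreover, for some $c(R)>0$,}
\begin{equation}\label{sum}
\mathsf P\{Y_1+\ldots+Y_m>m\}\ll e^{-c(R)m}.
\end{equation}

\pf Let $Q(t)=\sum_j\xi_jY_j(t)$ with $\xi\in[-1,1]^m$. We compare it with
\[
Q^*=\sum_pQ_p^*,\qquad Q_p^*=\RRe\sum_{r\ge1}a_{p^r}U_p^r,
\]
where the $U_p$ are independent and uniform on the unit circle. The power $Q^s$ is a combination of terms $(u/v)^{it}$ with integers $u,v\le X^s$, and the moduli of the coefficients have sum at most $X^s$. The terms with $u=v$ make up $\mathsf E(Q^*)^s$. For the others $|\ln(u/v)|\ge X^{-s}$. Since $X^{4Rm}\le\sqrt T$, we obtain
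\begin{equation}\label{mom}
\mathsf MQ^s=\mathsf E(Q^*)^s+O(T^{-1/2})\qquad(0\le s\le2Rm).
\end{equation}
The $Q_p^*$ have mean zero and $|Q_p^*|\le b_p$. Put $\sigma^2=C_1m\ln R$. Hoeffding's inequality gives $\mathsf E\cosh(\tau Q^*)\le e^{\tau^2\sigma^2/2}$, whence
\begin{equation}\label{hoe}
\mathsf E(Q^*)^{2\nu}\le(2\nu)!\,\tau^{-2\nu}e^{\tau^2\sigma^2/2}\qquad(\tau>0).
\end{equation}

With $\tau^2=2\nu/\sigma^2$, the right side is at most $(2e\nu\sigma^2)^\nu$. Take $\xi=(1,\ldots,1)$ and $\nu=[m^2/(2e^2\sigma^2)]$. Then \eqref{mom} and Markov's inequality give $\mathsf P\{Q>m\}\le e^{-\nu}+O(T^{-1/2})$, which is \eqref{sum}.

Now let $\xi$ be arbitrary, and take $\tau=e$, $\nu=Rm$. For large $R$, \eqref{hoe} gives $\mathsf E(Q^*)^{2\nu}\le(2\nu)!\,e^{-Rm}$. Taylor's formula with remainder of order $2\nu$, together with \eqref{mom}, shows that
\[
|\mathsf Me^{iQ}-\mathsf Ee^{iQ^*}|\le2e^{-Rm}+O(T^{-1/2})\le3e^{-Rm}.
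\]
For $p>X^{1/R}$ we have $|Q_p^*|\le1$, and so
$|\mathsf Ee^{iQ_p^*}|\le1-\frac13\mathsf E(Q_p^*)^2\le e^{-|a_p|^2/6}$.
By Lemma 5,
\[
|\mathsf Me^{iQ}|\le\exp\bigl(-\tfrac16c_1|\xi|^2\ln R\bigr)+3e^{-Rm}.
\]

We conclude as in Esseen's concentration inequality \cite{Es}. The non-negative function
\[
\prod_{j=1}^m\Bigl(\frac{\sin(x_j/2)}{x_j/2}\Bigr)^2=\int_{[-1,1]^m}\prod_{j=1}^m(1-|\xi_j|)e^{i\xi_jx_j}\,d\xi
\]
exceeds $2^{-m}$ when all $|x_j|\le\frac12$. Hence $Y$ lies in any given translate of this unit cube with probability at most
\[
2^m\Bigl(\frac{6\pi}{c_1\ln R}\Bigr)^{m/2}+3\cdot4^me^{-Rm}\le e^{-(B+3)m},
\]
provided that $R\ge R_0(B)$. The set in \eqref{ball} is covered by the unit cubes with centres $\mathbf y+\mathbf x$, where $\mathbf x\in\mathbb Z^m$ and $\|\mathbf x\|_1\le(B+1)m$. Their number is at most $e^{(B+1)m}\bigl(\sum_{x\in\mathbb Z}e^{-|x|}\bigr)^m\le e^{(B+2)m}$. \fin

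The influence of the non-critical zeros is measured by the sums
\begin{align*}
E_1(t)&=\sum_{|\beta-1/2|>1/\ell}X^{|\beta-1/2|}\Phi(\ell(\gamma-t)),\\
E_2(t)&=\ell^2\sum_\varrho(\beta-\tfrac12)^2X^{|\beta-1/2|}\Phi(\ell(\gamma-t)).
\end{align*}

\st{Lemma 7} \emph{We have $\mathsf ME_1\ll e^{-\sqrt k/5}$ and $\mathsf ME_2\ll1$.}

\pf The zeros with $\gamma\notin(0,3T]$ contribute $O(T^{-2})$. For each of the others, $\mathsf M\,\Phi(\ell(\gamma-t))\ll k/(TL)$. By Selberg's density theorem \cite[Theorem 9.19(C)]{Ti}, the number of zeros with $0<\gamma\le3T$ and $|\beta-\frac12|>u$ is $O(TLe^{-uL/4})$, uniformly for $u\ge0$. As $\ell\le L/8$, partial summation over these zeros gives
\[
\sum_{|\beta-1/2|>1/\ell}X^{|\beta-1/2|}\ll TLe^{-\sqrt k/4},\qquad
\ell^2\sum(\beta-\tfrac12)^2X^{|\beta-1/2|}\ll\frac{TL}k .
\]
Both bounds follow. \fin

\st{Theorem 4} \emph{For every $D\ge0$ there is $c=c(D)>0$ with the following property. For all $N\ge N_0(D)$ and all $k\ge1$, the number of $n\in(N,2N]$ such that $d([t_n,t_{n+k}])\le D$ is $O_D\bigl(Ne^{-c\sqrt k}\bigr)$.}

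\pf Put $T=t_N$. For $k>L^{5/4}$ there are no such $n$, by Theorem 3. For bounded $k$ the assertion is trivial. So we may use the notation above.

Suppose that $d(J_t)\le D$ and $E_1(t)\le1$, and consider \eqref{Y}. By Lemma 3 and \eqref{F}, the critical zeros in $J_t$ together with the integral over $J_t$ contribute at least $-2D$. The remaining zeros with $|\beta-\frac12|\le1/\ell$ give positive terms. All other zeros give $O(E_1(t))$, and the rest of the integral is bounded by \eqref{tail}. Hence
\[
Y_j(t)\ge-2D-C_2\qquad(1\le j\le m)
\]
with an absolute constant $C_2>0$. If also $\sum_jY_j(t)\le m$, then $\|Y(t)\|_1\le Bm$, where $B=1+4D+2C_2$.

This $B$ does not depend on $R$, so we may fix $R\ge R_0(B)$. Lemmas 6 and 7 now give
\[
\mathsf P\{d(J_t)\le D\}\ll e^{-\sqrt k/5}+e^{-c(R)m}+e^{-m}\ll e^{-c\sqrt k}.
\]

It remains to pass from $t$ to $n$. Since $\vth(2T)=2\vth(T)+T\ln2+O(1)$, we have $t_{2N+k}\le2T$. Each Gram interval in $[T,2T]$ has length
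\begin{equation}\label{len}
\frac{2\pi}L\Bigl(1+O\Bigl(\frac1L\Bigr)\Bigr),
\end{equation}
and so has $\mathsf P$-measure $(1+o(1))/N$. If $t\in G_{n+[k/2]}$, then $J_t\subset(t_n,t_{n+k}]$. Thus each $n$ counted in the theorem gives its own Gram interval of points $t$ with $d(J_t)\le D$. \fin

Taking $D=4$ and using Lemma 2, we get the following.

\st{Corollary} \emph{There is an absolute $c>0$ such that each of the following properties holds for $O(Ne^{-c\sqrt k})$ values $n\in(N,2N]$, uniformly in $k\ge1$ and large $N$:}

(a) \emph{all of $G_{n+1},\ldots,G_{n+k}$ obey Gram's law, or merely the weak law;}

(b) \emph{the numbers $\zeta(\frac12+it_j)$, $n\le j\le n+k$, are all non-negative or all non-positive;}

(c) \emph{all Gram blocks in $[t_n,t_{n+k}]$ obey Rosser's rule.}

\emph{In particular, $O(Ne^{-c\sqrt k})$ Gram blocks of length at least $k$ start in $(t_N,t_{2N}]$.}

\head{\S 4. The Number of Different Arrangements of Zeros}

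\st{Definition 5} The \emph{Gram word} of length $k$ at the place $n$ is $\mathbf w(n)=(w_1,\ldots,w_k)$, where $w_s$ is the number of ordinates in $G_{n+s}$.

\medskip
Gram's law corresponds to the word $(1,\ldots,1)$. We now show that no short list of other words can take its place.

\st{Theorem 5} \emph{For every $\eta>0$ there are $c>0$ and $k_0$ with the following property. If $k_0\le k\le\ln N$, and $\mathcal W$ is any set of at most $e^{c\sqrt k}$ words of length $k$, then $\mathbf w(n)\in\mathcal W$ for at most $\eta N$ values $n\in(N,2N]$.}

\pf Again let $T=t_N$. Put $x_s=2\pi(s-[k/2])/\sqrt k$, and associate with a word $\mathbf w$ the vector $\mathbf y(\mathbf w)$ with coordinates
\[
y_j(\mathbf w)=\sum_{s=1}^k(w_s-1)F_j(x_s).
\]
We claim that there is a function $E(t)\ge0$ such that
\begin{equation}\label{word}
\|Y(t)-\mathbf y(\mathbf w(n))\|_1\le E(t)\quad\text{for }t\in G_{n+[k/2]},\qquad \mathsf ME\le C_3m,
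\end{equation}
with an absolute constant $C_3$. To see this we transform \eqref{Y} in three steps, adding up the errors over $j$.

First, replace $\RRe f_{j,t}(z_\varrho)$ by $f_{j,t}(\gamma)$. The linear term in Taylor's formula is purely imaginary, so by \eqref{F} the error is $O(E_2(t))$. Its mean is $O(1)$ by Lemma 7.

Second, discard the ordinates and the part of the integral outside $(t_n,t_{n+k}]$. This interval contains $J_t$. By \eqref{F} and \eqref{tail} the error is
\[
\ll1+\sum_{\gamma\notin J_t}\Phi(\ell(\gamma-t)),
\]
and the mean of this is $O(1+L\ell^{-1}k^{-3/2})=O(1)$.

Third, replace $f_{j,t}(u)$ by $F_j(x_s)$ for $u\in G_{n+s}$, both in the sum and in the integral. The result is exactly $y_j(\mathbf w(n))$. Since $k\ll L$, \eqref{len} gives $|\ell(u-t)-x_s|\le C/\sqrt k$ with an absolute $C$. So the error is at most
\[
\sum_{T<\gamma\le2T}\Psi(\ell(\gamma-t))+\frac1\pi\int_T^{2T}\Psi(\ell(u-t))\vth'(u)\,du,
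\]
where
\[
\Psi(x)=\sum_{j=1}^m\int_{|v-x|\le C/\sqrt k}|F_j'(v)|\,dv .
\]
By \eqref{F}, $\int\Psi(x)\,dx\ll m/\sqrt k$. The mean of this error is therefore $O(L\ell^{-1}m/\sqrt k)=O(m)$. This proves \eqref{word}.

Now put $B=1+4C_3/\eta$, fix $R\ge R_0(B)$, and take $c=1/(32R)$, so that $|\mathcal W|\le e^{m/2}$. If $\mathbf w(n)\in\mathcal W$ and $t\in G_{n+[k/2]}$, then either $E(t)>Bm$, or $\|Y(t)-\mathbf y(\mathbf w)\|_1\le Bm$ for some $\mathbf w\in\mathcal W$. By \eqref{word} and \eqref{ball}, such $t$ have $\mathsf P$-measure at most $\eta/4+e^{-m/2}$. This is at most $\eta/2$ for $k\ge k_0$. Since each $n$ accounts for measure $(1+o(1))/N$, the assertion follows. \fin

\st{Corollary} \emph{There is an absolute $c>0$ such that, for each sufficiently large $k$, more than $e^{c\sqrt k}$ Gram words of length $k$ occur with positive upper density.}

\pf For fixed $k$, the mean of $w_1+\ldots+w_k$ over $N<n\le2N$ tends to $k$. So the finitely many words with sum at most $4k$ occupy at least $2N/3$ places. Those of density zero occupy $o(N)$ places. Apply Theorem 5 with $\eta=\frac12$ to the set of the remaining ones. \fin

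\st{Remark} The exponent $\frac12$ comes from the restriction $X^{4Rm}\le\sqrt T$ behind \eqref{mom}. In the random matrix model this loss cannot be avoided. There the $k$ zeros become the eigenvalues of a unitary matrix $U$ of order $k$, and mean values of Dirichlet polynomials of length at most $T$ become the moments of
\[
\prod_j(\operatorname{Tr}U^j)^{a_j}\,\overline{(\operatorname{Tr}U^j)}^{\,b_j},\qquad \sum_jja_j\le k,\quad\sum_jjb_j\le k .
\]
By the Hardy--Ramanujan bound for partitions, there are $e^{O(\sqrt k)}$ such monomials. Carath\'eodory's theorem then gives a probability measure on $e^{O(\sqrt k)}$ matrices for which all these moments agree with those of Haar measure. In this model, a larger exponent in Theorem 5 therefore cannot be deduced from these moments alone.

\end{document}
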